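\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uv}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A factorization identity for reflected L\'evy networks,\\ with exact relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact exponential rate at which a two-station L\'evy-driven network approaches equilibrium. The input is light-tailed and has no negative jumps. Its two components may be dependent in any way, the stations may feed each other, and no product form is assumed. In particular we obtain the relaxation time of every stable, nondegenerate Harrison--Reiman reflected Brownian motion in the quadrant. With feedback, the rate is the smaller of a one-dimensional bottleneck rate and the first zero of an explicit function. This function comes from a factorization identity for the network at an exponential time, valid for every initial state. We also find the exact rate, in every dimension, for exchangeable networks and for stations in series. In all three classes the network can relax strictly more slowly than its bottleneck.
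\end{abstract}

\section{Introduction}

The time-dependent behavior of a reflected L\'evy process $Z$ on the half-line is governed by the Wiener--Hopf factorization. Fralix, van Leeuwaarden and Boxma \cite[Theorem 3.4]{FLB} showed that, at an independent exponential time $e_q$, the initial state $x$ enters through one factor:
\begin{equation}\label{FLBid}
\E_x[e^{i\omega Z(e_q)}]=\E_0[e^{i\omega Z(e_q)}]\;\E_x[e^{i\omega \inf_{0\le u\le e_q}Z(u)}].
\end{equation}
One of the main uses of such transforms is to tell how long the initial state matters. Their rightmost nonzero singularity in $q$ gives the exponential rate of convergence to equilibrium, whose reciprocal is the \emph{relaxation time}. On the half-line this rate is minus the minimum of the cumulant function of the input.

We determine the rate for networks of two stations whose light-tailed input has no negative jumps. The stationary law of such a network generally has no simple form. We show that a version of (\ref{FLBid}) nevertheless survives: for each $q$ there is one particular argument at which the transform of $Z(e_q)$ factorizes, and both factors are explicit (Theorem \ref{thm:fact}). The factor that does not depend on $x$ is $-q/\Psi(-q)$, where $\Psi$ is built from the Wiener--Hopf roots of two one-dimensional processes.

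This single argument is enough. The relaxation rate is the first positive zero of $\Psi$ if that zero comes before the bottleneck rate, and it is the bottleneck rate otherwise (Theorem \ref{thm:main}). For reflected Brownian motion in the quadrant, the zero is found by solving two linear equations. The same proof covers exchangeable networks with any number of stations, where the rate can be an arbitrarily small fraction of the bottleneck rate. A separate argument treats any number of stations in series. There the rate is decided by single stations and by pairs of stations (Theorem \ref{thm:series}). General networks with three or more stations, and reflection matrices that are not of Harrison--Reiman type, are not solved here.

The study of relaxation times of networks goes back to Blanc \cite{Blanc85,Blanc88} and Blanc and van Doorn \cite{BvD}. Blanc proved that two exponential servers in series relax at the rate of the slower one. Dieker and Warren \cite{DW} proved his conjecture that this remains true for any number of such servers. For Jackson networks, Ignatiouk-Robert and Tibi \cite{IRT} estimate the essential spectral radius, and compute it in several cases, but this only bounds the rate of convergence. Stable reflected Brownian motion in an orthant is exponentially ergodic \cite{BL}, and Blanchet and Chen \cite{BC} and Banerjee and Budhiraja \cite{BB} give explicit bounds on the rate in the Wasserstein distance, which is also the distance used here. The exact two-dimensional results of \cite{BI,DM,FR} concern the stationary law. To our knowledge, the exact rate was not known even for reflected Brownian motion in the quadrant, outside special cases.

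Several ingredients of our proofs have precedents. Finite sums of exponentials that satisfy the boundary conditions of a wedge occur in Ursell's edge waves \cite{Ursell} and in the stationary densities of Dieker and Moriarty \cite{DMo}; infinite sums are the basis of the compensation approach \cite{AWZ}. Reading a convergence rate from a monotone test function is a known device \cite{LMT,Wilson}. Our treatment of stations in series is related to the large deviations analysis of sojourn times in \cite{Ganesh}.

\section{Model Description}

Inequalities between vectors are coordinatewise, $|x|=\sum_i|x_i|$, $\uv_i$ is the $i$th unit vector, and $\one=\sum_i\uv_i$. The word increasing is used in the weak sense.

Let $X$ be a L\'evy process in $\mathbb{R}^d$ whose coordinates have no negative jumps, and put
\[
\kappa(\theta)=\log\E\,e^{\ip{\theta}{X(1)}}.
\]
Let $P=(p_{ij})$ be a substochastic matrix with zero diagonal and spectral radius less than one. (Any nonnegative matrix with spectral radius less than one becomes substochastic after a change of units at the stations.) Let $R=I-P^{T}$ have columns $R^1,\dots,R^d$. The content of the network started at $x\in\mathbb{R}_+^d$ is
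\[
Z^x(t)=x+X(t)+RY^x(t)\ \ge 0,
\]
where $Y^x$ starts at zero and is increasing, and $Y^x_j$ grows only when $Z^x_j=0$. We use two standard facts.
\begin{itemize}
\item[(F1)] The pair $(Z^x,Y^x)$ exists and is unique. It is a Lipschitz function of $x+X$ in the supremum norm on $[0,t]$, with a constant that depends only on $P$. The process $Y^x$ is the smallest nonnegative increasing process that keeps $x+X+RY^x$ nonnegative, and it is continuous because $X$ has no negative jumps. See \cite{HR} and \cite[Chapter 14]{Whitt}.
\item[(F2)] If $x\le y$, then $Z^x\le Z^y$ and $Y^x-Y^y$ is increasing \cite{KW96}. Consequently $|Z^y(t)-Z^x(t)|$ decreases in $t$, and $Z^0(t)$ increases stochastically in $t$.
\end{itemize}

Let $w^i$ be the $i$th row of $R^{-1}$, divided by its $i$th entry. Thus $w^i_j$ is the probability that a Markov chain with transition matrix $P$, started at $j$, ever visits $i$. The vectors $w^i$ form a basis, and
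\begin{equation}\label{dual}
\ip{w^i}{R^i}>0,\qquad \ip{w^i}{R^j}=0\quad(j\ne i).
\end{equation}
The process $U_i=\ip{w^i}{X}$ is the net input that station $i$ would see if the other stations caused no delay. We assume throughout:
\begin{itemize}
\item[(A1)] the set $\mathcal{D}=\{\theta:\kappa(\theta)<\infty\}$ is open;
\item[(A2)] $\E U_i(1)<0$ for every $i$;
\item[(A3)] no $U_i$ is deterministic.
\end{itemize}
Condition (A1) is the light-tail assumption. It holds, for example, for Brownian motion with bounded or phase-type jumps. As the jumps are nonnegative, $\theta\in\mathcal D$ and $\theta'\le\theta$ imply $\theta'\in\mathcal D$. Condition (A2) is the stability condition: under it, $Z^0(t)$ converges in law to a vector $Z(\infty)$ whose law $\pi$ is stationary \cite{KW96}. Our object of study is
\[
\Delta(t)=\E|Z(\infty)|-\E|Z^0(t)|=\int\E|Z^x(t)-Z^0(t)|\,\pi(dx).
\]
By (F2), $\Delta$ is decreasing, and $\Delta(t)$ is the Wasserstein distance $W_1(Z^0(t),\pi)$ for the norm $|\cdot|$. The \emph{relaxation rate} is $-\lim_{t\to\infty}t^{-1}\log\Delta(t)$.

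Finally we introduce the one-dimensional quantities. The function $\kappa_i(s)=\kappa(sw^i)$ is strictly convex, has $\kappa_i'(0)<0$, and tends to infinity at both ends of its domain. Let $\bar s_i>0$ be its minimizer, and set
\[
\gamma_i=-\kappa_i(\bar s_i),\qquad \bar\gamma=\min_i\gamma_i.
\]
Here $\gamma_i$ is the relaxation rate of the reflection of $U_i$, and we call $\bar\gamma$ the \emph{bottleneck rate}. For $r\le\gamma_i$, let
\[
s_i(r)\le S_i(r)\quad\mbox{be the two roots of}\quad \kappa_i(s)=-r.
\]
Both are continuous in $r$. The root $s_i(r)$ is increasing and has the sign of $r$, while $S_i(r)$ is decreasing.

\section{Main Results}

We first consider two classes of networks with feedback.
\begin{itemize}
\item[(T)] \emph{Two stations.} Here $d=2$, $p_1:=p_{12}>0$, $p_2:=p_{21}>0$, and there is no further condition on $X$. We have $p_1p_2<1$, $w^1=(1,p_2)$ and $w^2=(p_1,1)$.
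\item[(E)] \emph{Exchangeable networks.} Here $d\ge2$, $p_{ij}=p/(d-1)$ for $i\ne j$ with $0<p<1$, and the law of $X$ is invariant under permutations of the coordinates. We have
\[
w^i=h\one+(1-h)\uv_i,\qquad h=\frac{p}{d-1-(d-2)p}\in(0,1).
\]
\end{itemize}
Two stations without feedback are covered in Section \ref{sec:series}.

Call $\sigma\in\mathbb{R}^d$ \emph{admissible} if its entries are all positive or all negative, if $\kappa_i(\sigma_i)<\infty$ for all $i$, and if, in case (E), its entries are equal. For such $\sigma$ put
\[
c=(p_1\sigma_2,\;p_2\sigma_1)\ \mbox{ in case (T)},\qquad c=h\sigma\ \mbox{ in case (E)},\qquad \delta_i=\sigma_i-c_i.
\]
The property that the two classes share is
\begin{equation}\label{star}
\sigma_iw^i=c+\delta_i\uv_i,\qquad i=1,\dots,d.
\end{equation}
We have $c\in\mathcal D$: this is clear for negative $\sigma$, and for positive $\sigma$ at least one $\delta_i$ is positive. We may therefore define
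\begin{equation}\label{Lam}
\Lambda_i=-\int_0^1\partial_i\kappa(c+u\delta_i\uv_i)\,du,\qquad\mbox{so that}\qquad \delta_i\Lambda_i=\kappa(c)-\kappa_i(\sigma_i).
\end{equation}
For $r\le\bar\gamma$, $r\neq0$, the vector $\sigma=s(r)=(s_1(r),\dots,s_d(r))$ is admissible. With the corresponding $c=c(r)$ and $\Lambda=\Lambda(r)$, define
\begin{equation}\label{Psi}
\Psi(r)=r+\kappa(c)+\ip{c}{\Lambda}.
\end{equation}
In case (T), writing $s_i=s_i(r)$, this is
\[
\Psi(r)=\frac{(1-p_1p_2)\,s_1s_2\,\bigl[\,r+\kappa(p_1s_2,\,p_2s_1)\,\bigr]}{(s_1-p_1s_2)(s_2-p_2s_1)}
\]
whenever the denominator is not zero.

By (\ref{star}) and (\ref{Lam}),
\begin{equation}\label{Psi2}
\Psi(r)=s_i(r)\,\ip{w^i}{\Lambda(r)}\qquad\mbox{for every } i.
\end{equation}
Hence $\Psi(r)=0$ if and only if $\Lambda(r)=0$. Also $\Psi$ is continuous, and since $\Lambda(r)\to-\E X(1)$ as $r\to0$, (A2) shows that $\Psi(r)>0$ for small $r>0$.

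Write $g_\theta(x)=e^{\ip{\theta}{x}}$, and let $\A$ be the generator of $X$, so that $\A g_\theta=\kappa(\theta)g_\theta$. Our results rest on the functions
\begin{equation}\label{F}
F_\sigma(x)=g_c(x)\Bigl(\sum_{i=1}^dc_iI_i(x_i)-1\Bigr),\qquad I_i(y)=\int_0^ye^{\delta_iu}\,du .
\end{equation}

\begin{lemma}\label{lem:F}
Let $\sigma$ be admissible.
\begin{itemize}
\item[(i)] If $\sigma>0$, then $F_\sigma$ is increasing on $\mathbb{R}^d_+$. So is $F_{\sigma'}-F_\sigma$, for every admissible $\sigma'\ge\sigma$.
\item[(ii)] For all $x$ and $t$, $\E F_\sigma(Z^x(t))=F_\sigma(x)+\int_0^t\E\,\A F_\sigma(Z^x(u))\,du$.
\item[(iii)] For every real $r$,
\begin{equation}\label{AF}
(\A+r)F_\sigma=\sum_i\bigl(\kappa_i(\sigma_i)+r\bigr)c_iI_ig_c-\bigl(r+\kappa(c)+\ip{c}{\Lambda}\bigr)g_c .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Since $I_i'=1+\delta_iI_i$, (\ref{star}) gives
\begin{equation}\label{grad}
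\nabla F_\sigma=g_c\sum_ic_iI_i\,(c+\delta_i\uv_i)=\sum_ic_i\sigma_i\,I_ig_c\,w^i .
\end{equation}
Moreover,
\begin{equation}\label{Ig}
I_i(x_i)g_c(x)=\int_0^{x_i}\exp\bigl(\ip{c}{x-u\uv_i}+\sigma_iu\bigr)\,du .
\end{equation}
As $c$ increases with $\sigma$, for $\sigma>0$ the right side of (\ref{grad}) is nonnegative and increases with $\sigma$. This proves (i).

By (\ref{dual}) and (\ref{grad}), $\ip{\nabla F_\sigma(x)}{R^j}$ is a multiple of $I_j(x_j)$, so it vanishes when $x_j=0$. Part (ii) now follows from Lemma \ref{lem:dynkin} in the Appendix.

If $\delta_i\ne0$, then $I_ig_c=(g_{\sigma_iw^i}-g_c)/\delta_i$. If $\delta_i=0$, then $I_ig_c$ is the derivative of $g_\theta$ with respect to $\theta_i$ at $\theta=c$. In both cases $\A(I_ig_c)=\kappa_i(\sigma_i)I_ig_c-\Lambda_ig_c$, and (iii) follows.
\end{proof}

We abbreviate $F_{s(r)}$ to $F_r$, and $g_{c(r)}$ to $g_r$. For these functions the sum in (\ref{AF}) disappears, and so
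\begin{equation}\label{key}
e^{rt}\,\E F_r(Z^x(t))=F_r(x)-\Psi(r)\int_0^te^{ru}\,\E g_r(Z^x(u))\,du .
\end{equation}
Taking $r$ negative gives the factorization identity.

\begin{theorem}\label{thm:fact}
Consider a network of class (T) or (E). Let $e_q$ be exponential with rate $q>0$ and independent of $X$. Put $c=c(-q)$ and $\xi_i=-\inf_{0\le u\le e_q}U_i(u)$. Then
\[
\E\,e^{\ip{c}{Z^0(e_q)}}=\frac{-q}{\Psi(-q)},
\]
and for every initial state $x$,
\begin{equation}\label{fact}
\E\,e^{\ip{c}{Z^x(e_q)}}=\E\,e^{\ip{c}{Z^0(e_q)}}\cdot e^{\ip{c}{x}}\Bigl(1+\sum_{i=1}^d\E\bigl[e^{-c_i\min(x_i,\xi_i)}-1\bigr]\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
The vectors $s(-q)$ and $c$ are negative, so $F_{-q}$ is bounded, by (\ref{Ig}). Letting $t\to\infty$ in (\ref{key}) gives
\[
qF_{-q}(x)=\Psi(-q)\,\E\,e^{\ip{c}{Z^x(e_q)}}.
\]
Since $F_{-q}(0)=-1$, this proves the first formula, and shows that (\ref{fact}) holds with $-F_{-q}(x)$ as its second factor. The process $U_i$ has no negative jumps, so $\xi_i$ is exponential with rate $-s_i(-q)$ \cite[Chapter VII]{Bertoin}. Therefore
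\[
\E\bigl[e^{-c_i\min(x_i,\xi_i)}-1\bigr]=-c_i\int_0^{x_i}e^{-c_iu}\,\PP(\xi_i>u)\,du=-c_iI_i(x_i),
\]
which identifies that factor.
\end{proof}

\begin{remark}
For $d=1$ the second factor in (\ref{fact}) reads $\E\,e^{c(x-\xi_1)^+}$, and $(x-\xi_1)^+$ is the infimum of $Z^x$ over $[0,e_q]$. Thus (\ref{fact}) is a network version of (\ref{FLBid}). In one dimension (\ref{star}) leaves $c$ free, whereas for $d\ge2$ it determines $c$.
\end{remark}

\subsection{The relaxation rate}

Taking $r$ positive in (\ref{key}) leads to our main result.

\begin{theorem}\label{thm:main}
Consider a network of class (T) or (E). Let $\gamma$ be the smallest zero of $\Psi$ in $(0,\bar\gamma)$, and let $\gamma=\bar\gamma$ if there is none. Then
\[
\lim_{t\to\infty}\frac1t\log\Delta(t)=-\gamma .
\]
Furthermore:
\begin{itemize}
\item[(a)] there is a constant $C$ with $W_1(Z^x(t),\pi)\le C\,(2+F_\gamma(x))\,e^{-\gamma t}$ for all $x$ and all $t\ge1$;
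\item[(b)] if $\gamma<\bar\gamma$, then $e^{\gamma t}\Delta(t)$ is bounded away from zero and infinity;
\item[(c)] if $\gamma=\bar\gamma$ and $\Psi(\bar\gamma)\ne0$, then $e^{\gamma t}\Delta(t)\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Step 1 proves the upper bounds. Steps 2 and 3 prove the lower bound when $\gamma<\bar\gamma$, and Step 4 proves it when $\gamma=\bar\gamma$.

\medskip\noindent\textbf{Step 1.} Let $0<r\le\gamma$, so that $\Psi(r)\ge0$. By (\ref{key}), $\E F_r(Z^0(t))\le0$ for all $t$. As $F_r$ is continuous and $F_r\ge-1$, Fatou's lemma gives
\begin{equation}\label{piF}
\int(F_r+1)\,d\pi\le1 .
\end{equation}
Fix $x$, and put $D_f(t)=\E[f(Z^x(t))-f(Z^0(t))]$. By (F2), $D_f\ge0$ when $f$ is increasing; this applies to $F_r$ and $g_r$. Subtracting the identity (\ref{key}) at $0$ from the same identity at $x$, we obtain
\begin{equation}\label{sand}
\Psi(r)\int_t^\infty e^{ru}D_{g_r}(u)\,du\ \le\ e^{rt}D_{F_r}(t)\ \le\ F_r(x)+1 .
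\end{equation}
Since $\nabla g_r\ge c(r)>0$, we also have
\begin{equation}\label{gl}
D_{g_r}(u)\ge\min_ic_i(r)\cdot\E|Z^x(u)-Z^0(u)|,
\end{equation}
and the right side decreases in $u$.

Now use (\ref{gl}) and the first inequality of (\ref{sand}) with $r=\gamma/2$, where $\Psi$ is strictly positive. Then use Lemma \ref{lem:F}(i), and the second inequality of (\ref{sand}) with $r=\gamma$. For a constant $C_0$ that does not depend on $x$ or $t$, this yields
\[
\E|Z^x(t+1)-Z^0(t+1)|\le C_0D_{F_{\gamma/2}}(t)\le C_0D_{F_\gamma}(t)\le C_0(F_\gamma(x)+1)e^{-\gamma t}.
\]
Integrating over $\pi$ and using (\ref{piF}) gives $\Delta(t+1)\le C_0e^{-\gamma t}$. In particular $\E|Z(\infty)|<\infty$ and $e^{\gamma t}\Delta(t)$ is bounded. The triangle inequality gives (a).

In the situation of (c) we have $\Psi(\gamma)>0$. Then (\ref{piF})--(\ref{gl}) with $r=\gamma$ show that $\int_0^\infty e^{\gamma u}\Delta(u)\,du<\infty$. Since $\Delta$ is decreasing, (c) follows.

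\medskip\noindent\textbf{Step 2.} Suppose that $\gamma<\bar\gamma$, so that $\Psi(\gamma)=0$. Then (\ref{key}) becomes
\begin{equation}\label{eig}
\E F_\gamma(Z^0(t))=-e^{-\gamma t}.
\end{equation}
This does not yet bound $\Delta$ from below, because $F_\gamma$ grows exponentially. To control large states we need a second test function. Write $s_i=s_i(\gamma)$ and $S_i=S_i(\gamma)$, and note that $s_i<S_i$. We claim that there is an admissible $\sigma$ with
\begin{equation}\label{sig}
s_i<\sigma_i<S_i\quad\mbox{and}\quad\delta_i(\sigma)>0\qquad\mbox{for all } i.
\end{equation}

If all $\delta_i(s)$ are positive, which is always so in case (E), take $\sigma=(1+\eta)s$ with $\eta>0$ small. Otherwise we are in case (T), and by symmetry we may assume $s_1\le p_1s_2$. It suffices to show that $p_1s_2<S_1$, for then
\[
\sigma=\bigl((1+2\eta)p_1s_2,\ (1+\eta)s_2\bigr)
\]
satisfies (\ref{sig}) for small $\eta$.

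This is clear if $s_1=p_1s_2$, so let $s_1<p_1s_2$. The point $p_1s_2w^1=(p_1s_2,p_1p_2s_2)$ then lies strictly inside the segment from $c(\gamma)=(p_1s_2,p_2s_1)$ to $s_2w^2=(p_1s_2,s_2)$. Since $\Lambda(\gamma)=0$, (\ref{Lam}) shows that $\kappa=-\gamma$ at both ends of this segment. If $X_2$ were deterministic, this would force $X_2\equiv0$, hence $U_2=p_1U_1$ and $s_1=p_1s_2$, which we have excluded. So $\kappa$ is strictly convex on the segment, and $\kappa_1(p_1s_2)<-\gamma$. Thus $p_1s_2<S_1$, and the claim is proved.

\medskip\noindent\textbf{Step 3.} Fix $\sigma$ as in (\ref{sig}), and let $c$ and $I_i$ refer to this $\sigma$. Choose $r_1>r_2>\gamma$ such that $\kappa_i(\sigma_i)\le-r_1$ for all $i$. Put
\[
\phi_f(t)=\E f(Z^0(t+1))-\E f(Z^0(t)).
\]
By (F2), $\nabla f\le\nabla g$ implies $\phi_f\le\phi_g$. The functions $I_ig_c$ and $g_c$ are increasing, so parts (ii) and (iii) of Lemma \ref{lem:F} give, for some constant $K>0$ and almost every $t$,
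\[
\phi_{F_\sigma}'(t)\le-r_1\phi_{F_\sigma}(t)+K\phi_{g_c}(t).
\]
Because every $\delta_i$ is positive, (\ref{grad}) gives $\nabla F_\sigma(x)\ge\ip{c}{x}\nabla g_c(x)$. The set $\{x\ge0:\ip{c}{x}\le K/(r_1-r_2)\}$ is compact, so there is a constant $K_1$ with
\[
K\nabla g_c\le(r_1-r_2)\nabla F_\sigma+K_1\one\qquad\mbox{on }\mathbb{R}^d_+ .
\]
Since $\phi_{|\cdot|}\le\Delta$, we arrive at $\phi_{F_\sigma}'\le-r_2\phi_{F_\sigma}+K_1\Delta$. In integrated form,
\begin{equation}\label{gron}
\phi_{F_\sigma}(t+T)\le e^{-r_2T}\phi_{F_\sigma}(t)+K_1\int_0^Te^{-r_2(T-u)}\Delta(t+u)\,du .
\end{equation}
Taking $t=0$ and using Step 1 shows that $\phi_{F_\sigma}(T)\le K_2e^{-\gamma T}$ for all $T$. On the other hand, Lemma \ref{lem:F}(i) and (\ref{eig}) give
\[
\phi_{F_\sigma}(t)\ge\phi_{F_\gamma}(t)=(1-e^{-\gamma})e^{-\gamma t}.
\]
Substituting both bounds in (\ref{gron}), we find
\[
\bigl[(1-e^{-\gamma})e^{-\gamma T}-K_2e^{-r_2T}\bigr]e^{-\gamma t}\le K_1T\,\Delta(t).
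\]
The bracket is positive for large $T$. This proves (b).

\medskip\noindent\textbf{Step 4.} We show that every network satisfying (A1)--(A3), whether or not it is of class (T) or (E), has
\begin{equation}\label{bottle}
\liminf_{t\to\infty}\frac1t\log\Delta(t)\ge-\bar\gamma .
\end{equation}
Convexity of $\kappa$ gives the implication
\begin{equation}\label{conv}
\kappa_l(s)\le\kappa(\theta)\quad\Longrightarrow\quad s\,\ip{w^l}{\nabla\kappa(\theta)}\le\ip{\theta}{\nabla\kappa(\theta)}\qquad(\theta\in\mathcal D).
\end{equation}
Choose $i$ with $\gamma_i=\bar\gamma$, and let $v=\nabla\kappa(\bar s_iw^i)$. Then $\ip{w^i}{v}=0$. By (\ref{conv}) with $s=\bar s_l$, we have $\ip{w^l}{v}\le0$ for all $l$. So $R^{-1}v\le0$, and the reflection of the path $u\mapsto vu$ is identically zero.

Fix $s'>\bar s_i$ with $\kappa_i(s')<\infty$. Apply Lemma \ref{lem:tilt} in the Appendix, with the tilt $s'w^i$ on $[-\varepsilon,0)$ and the tilt $\bar s_iw^i$ on $[0,1]$. Its cost is $J=\bar\gamma+O(\varepsilon)$. Under the tilted law, $|Z^0(t)|/t\to0$ in probability, by (F1). By (\ref{dual}), the network $Z^{[-\varepsilon t]}$ started empty at time $-\varepsilon t$ satisfies
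\[
|Z^{[-\varepsilon t]}(t)|\ge\ip{w^i}{Z^{[-\varepsilon t]}(t)}\ge U_i(t)-U_i(-\varepsilon t).
\]
The right side, divided by $t$, tends in probability to $\varepsilon\kappa_i'(s')>0$. The lemma therefore applies, and letting $\varepsilon\downarrow0$ gives (\ref{bottle}). This completes the proof.
\end{proof}

\subsection{Stations in series}\label{sec:series}

Now let $d\ge1$ be arbitrary, with $p_{i,i+1}=1$ for $i<d$ and all other entries of $P$ equal to zero. Then $U_i=X_1+\dots+X_i$.

Positive values of $p_{i,i+1}$ other than one are reduced to this case by a change of units, which alters $\Delta$ by a bounded factor. If $P=0$, then $\Delta$ is a sum of one-dimensional terms. Thus Theorem \ref{thm:main} and the next result together cover all networks with two stations.

\begin{theorem}\label{thm:series}
For stations in series, $\lim_{t\to\infty}t^{-1}\log\Delta(t)=-\gamma$, where
\[
\gamma=\max\bigl\{r\in(0,\bar\gamma]:\ s_j(r)\le S_i(r)\ \mbox{ for all } i<j\bigr\}.
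\]
\end{theorem}

\begin{proof}
The set contains all small $r>0$, and the maximum is attained by continuity. Put $\sigma_l=\max_{j\ge l}s_j(\gamma)$. Then $s_l(\gamma)\le\sigma_l\le S_l(\gamma)$, so
\[
\sigma_1\ge\dots\ge\sigma_d>0,\qquad \kappa_l(\sigma_l)\le-\gamma .
\]

\noindent\textbf{Step 1.} Extend $X$ to negative times, and let $Z^{[u]}$ be the network started empty at time $u$. Put $V_l=Z^{[u]}_1+\dots+Z^{[u]}_l$ and $V_0=0$. The one-dimensional reflection formula at station $l$ reads
\[
V_l(t)=\sup_{u\le v\le t}\,[V_{l-1}(v)+U_l(t)-U_l(v)].
\]
Iterating, we get
\begin{equation}\label{lpp}
|Z^{[u]}(t)|=\sup_{u\le t_0\le\dots\le t_d=t}A_d,\qquad A_k=\sum_{l\le k}\bigl(U_l(t_l)-U_l(t_{l-1})\bigr).
\end{equation}
Call a sequence $(t_l)$ \emph{good} if all $A_k$ are nonnegative. The supremum may be restricted to good sequences. Indeed, if the smallest $A_k$ is negative, replacing $t_0,\dots,t_{k-1}$ by $t_k$ gives a good sequence with a larger $A_d$. For a good sequence, summation by parts gives
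\begin{equation}\label{abel}
\sigma_dA_d\le H:=\sum_{l=1}^d\sigma_l\bigl(U_l(t_l)-U_l(t_{l-1})\bigr).
\end{equation}

\noindent\textbf{Step 2.} Let $n\ge0$ be an integer. By (\ref{lpp}) and (\ref{abel}),
\[
\Delta(n)-\Delta(n+1)=\E\bigl[|Z^{[-1]}(n)|-|Z^{[0]}(n)|\bigr]\le\sigma_d^{-1}\,\E\sup e^{H},
\]
where the left side is read as $\E|Z^0(n+1)|-\E|Z^0(n)|$, and the supremum is over all sequences with $t_0\in[-1,0]$ and $t_d=n$. Classify these sequences by the unit intervals $[k,k+1]$ that contain $t_0,\dots,t_{d-1}$, and call those intervals exceptional. There are at most $(n+1)^d$ classes.

Fix a class. A non-exceptional interval contributes $\sigma_l(U_l(k+1)-U_l(k))$ to $H$, with $l$ determined by the class. The exponential of this term has mean at most $e^{-\gamma}$.

For an exceptional interval, split $X$ into its jumps $y$ with $|y|>1$ and an independent remainder with bounded jumps. The contribution to $H$ is at most the sum of $\max_l\sigma_l\ip{w^l}{y}$ over the large jumps in the interval, plus a constant times the oscillation of the remainder there. The exponential of this bound has finite mean, because each $\kappa_l(\sigma_l)$ is finite and the oscillation has all exponential moments.

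Different intervals are independent, so $\E\sup e^H\le C(n+1)^de^{-\gamma n}$. Summing over $n$ gives $\limsup t^{-1}\log\Delta(t)\le-\gamma$.

\medskip\noindent\textbf{Step 3.} If $\gamma=\bar\gamma$, the matching lower bound is (\ref{bottle}). Otherwise there are $i<j$ with $S_i(\gamma)=s_j(\gamma)=:s$, and $\kappa_i'(s)>0>\kappa_j'(s)$. Choose $\tau\in(0,1)$ with
\[
\tau\kappa_i'(s)+(1-\tau)\kappa_j'(s)=0.
\]
Apply Lemma \ref{lem:tilt} with $\theta(u)=sw^i$ on $[-\varepsilon,\tau)$ and $\theta(u)=sw^j$ on $[\tau,1]$. The cost is $J=\gamma+\varepsilon(\gamma+s\kappa_i'(s))$.

In (\ref{lpp}), take the sequence that follows $U_i$ on $[-\varepsilon t,\tau t]$ and $U_j$ on $[\tau t,t]$. Under the tilted law it shows that $|Z^{[-\varepsilon t]}(t)|\ge\varepsilon\kappa_i'(s)t+o(t)$ in probability.

On the other hand, by (\ref{conv}), uniformly over all sequences with $t_0\ge0$,
\[
H\le t\int_{t_0/t}^1\ip{\theta(u)}{\nabla\kappa(\theta(u))}\,du+o(t).
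\]
The integrand is positive on $[0,\tau)$ and negative on $[\tau,1]$, and its integral over $[0,1]$ is zero. So the integral displayed is at most zero, and (\ref{abel}) gives $|Z^{[0]}(t)|=o(t)$ in probability. The lemma applies, and we let $\varepsilon\downarrow0$.
\end{proof}

\section{Applications to queues and diffusions}

\subsection{Coupled $M/G/1$ queues}

Consider $d$ unit-speed servers, each with its own independent Poisson stream of rate $\lambda$. Service times are distributed as $B$, with $\rho=\lambda\E B<1$, and the moment generating function of $B$ has an open domain. Each server passes a fraction $p$ of its unused capacity to the others, in equal shares. The workloads form a network of class (E), with
\[
\kappa(\theta)=\sum_i\varphi(\theta_i),\qquad\varphi(s)=\lambda(\E e^{sB}-1)-s .
\]
Here $\kappa_1(s)=\varphi(s)+(d-1)\varphi(hs)$, and $-\Lambda_i$ is the slope of the chord of $\varphi$ over $[hs,s]$. This slope increases strictly in $s$ and vanishes at a unique $s_*>0$. Theorem \ref{thm:main} gives
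\[
\gamma=\begin{cases}-d\,\varphi(s_*)&\mbox{if }\ \varphi'(s_*)+(d-1)h\,\varphi'(hs_*)<0,\\[2pt]
-\min_s\,[\varphi(s)+(d-1)\varphi(hs)]&\mbox{otherwise.}\end{cases}
\]

For exponential service times of mean one, $s_*$ is the root in $(0,1)$ of $(1-s)(1-hs)=\rho$. The first case occurs when $(d-1)h(1-s_*)>1-hs_*$, and then $\gamma=dhs_*^2$. If $p>1/(1+\rho)$, this happens for all large $d$, and $\gamma\to p(1-\rho)^2/(1-p)$ as $d\to\infty$.

\subsection{Reflected Brownian motion}

Let $X$ be a Brownian motion with drift $m$ and covariance matrix $\Sigma$. Put $\beta_i=-\ip{w^i}{m}$ and $v_i=\ip{w^i}{\Sigma w^i}$. Our assumptions say that these numbers are positive. We have
\[
\kappa_i(s)=-\beta_is+\tfrac12v_is^2,\qquad \bar s_i=\frac{\beta_i}{v_i},\qquad \gamma_i=\frac{\beta_i^2}{2v_i}.
\]

\subsubsection{The quadrant}

\begin{corollary}\label{cor:rbm}
Let $d=2$ and $p_1,p_2>0$. The linear system
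\begin{equation}\label{lin}
\begin{aligned}
(\Sigma_{11}+2p_2\Sigma_{12})\,s_1+p_1\Sigma_{11}\,s_2&=-2m_1,\\
p_2\Sigma_{22}\,s_1+(\Sigma_{22}+2p_1\Sigma_{12})\,s_2&=-2m_2
\end{aligned}
\end{equation}
has at most one solution in the rectangle $(0,\beta_1/v_1)\times(0,\beta_2/v_2)$. If it has one, the relaxation rate is
\[
\gamma=\beta_1s_1-\tfrac12v_1s_1^2=\beta_2s_2-\tfrac12v_2s_2^2,
\]
and this is strictly less than the bottleneck rate. If it has none, the relaxation rate is $\min_i\beta_i^2/(2v_i)$.
\end{corollary}

\begin{proof}
The system (\ref{lin}) is the equation $\Lambda=0$ for $\sigma=(s_1,s_2)$. By (\ref{Lam}), a solution has $\kappa_1(s_1)=\kappa_2(s_2)$. So the solutions in the rectangle are exactly the points $s(r)$ with $0<r<\bar\gamma$ and $\Psi(r)=0$. Two solutions would give a segment of solutions, and hence an interval of zeros of $\Psi$. This is impossible, since $\Psi$ is analytic on $(0,\bar\gamma)$ and positive near zero. Now apply Theorem \ref{thm:main}.
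\end{proof}

\subsubsection{Exchangeable networks}

In case (E), let $m=-\beta\one$, $\Sigma_{ii}=1$, and $\Sigma_{ij}=\varrho$ for $i\ne j$. Write $k=(d-1)h$. Then
\[
\beta_i=\beta(1+k),\qquad v_i=(1-\varrho)(1+kh)+\varrho(1+k)^2,
\]
and $\Lambda$ vanishes for $\sigma=s_*\one$ with $s_*=2\beta/(1+h+2\varrho k)$. The identity
\[
2v_i-(1+k)(1+h+2\varrho k)=(1-h)\bigl(1-k(1-2\varrho)\bigr)
\]
decides whether $s_*<\bar s_i$. We obtain
\[
\gamma=\begin{cases}\dfrac{2d\,h\,\beta^2\,(1+\varrho k)}{(1+h+2\varrho k)^2}&\mbox{if }\ k(1-2\varrho)>1,\\[12pt]
\dfrac{\beta^2(1+k)^2}{2v_1}&\mbox{otherwise.}\end{cases}
\]

For independent inputs and $d\to\infty$, the ratio $\gamma/\bar\gamma$ tends to $1$ if $p\le1/2$, and to $4p(1-p)$ if $p>1/2$. The bottleneck rate can therefore be wrong by an arbitrarily large factor.

One special case provides a check. If $d=2$ and $\varrho=-p$, the process is reversible, and its generator is conjugate, up to constants, to a Robin Laplacian in a sector of angle $\arccos p$. Our formula gives $\gamma/\bar\gamma=8p/(1+2p)^2$ for $p>1/2$. This agrees with the edge-wave spectrum found by Ursell \cite{Ursell}.

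\subsubsection{Brownian stations in series}

Suppose first that all $v_i$ are equal, as they are in the heavy-traffic limit of exponential servers in series. If $\gamma_k=\bar\gamma$, then $\kappa_l(\bar s_k)\le-\bar\gamma$ for every $l$, so $s_j(\bar\gamma)\le\bar s_k\le S_i(\bar\gamma)$ for all $i,j$. Theorem \ref{thm:series} gives $\gamma=\bar\gamma$, the Brownian counterpart of the result of \cite{Blanc85,DW}.

With unequal variances this can fail. For $(\beta_1,v_1)=(3,9)$ and $(\beta_2,v_2)=(1,1)$ we have $\gamma_1=\gamma_2=1/2$. However, $S_1(3/8)=s_2(3/8)=1/2$, so $\gamma=3/8$. If the two stations are interchanged, then $\gamma=1/2$.

\appendix
\section{Martingales and change of measure}

We record two standard tools in the form used above. The first is a version of the Kella--Whitt martingale \cite{KW92}.

\begin{lemma}\label{lem:dynkin}
Let $f$ be a finite linear combination of functions $g_\theta(x)$ and $x_ig_\theta(x)$ with $\theta\in\mathcal D$. Suppose that, for each $j$, $\ip{\nabla f(x)}{R^j}=0$ whenever $x\ge0$ and $x_j=0$. Then
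\[
f(Z^x(t))-f(x)-\int_0^t\A f(Z^x(u))\,du
\]
is a martingale, and each of its terms is integrable.
\end{lemma}

\begin{proof}
Since $Y^x$ is continuous, It\^o's formula shows that this process is a local martingale plus
\[
\sum_j\int_0^t\ip{\nabla f(Z^x(u))}{R^j}\,dY^x_j(u),
\]
and the sum is zero by hypothesis.

By (A1), $|f|+|\A f|$ is bounded on $\mathbb{R}_+^d$ by a finite linear combination of functions $g_\theta$ with $\theta\in\mathcal D$. So it suffices to show that $\E\sup_{u\le t}g_\theta(Z^x(u))<\infty$ for such $\theta$. Let $M(t)=\max_i\sup_{u\le t}(-X_i(u))$. Minimality in (F1) gives $Y^x(t)\le M(t)R^{-1}\one$, and hence
\[
g_\theta(Z^x(u))\le g_\theta(x+X(u))\,e^{CM(t)},\qquad u\le t.
\]
By (A1) and Doob's inequality, $\sup_{u\le t}g_\theta(X(u))$ lies in $L^{1+\varepsilon}$ for some $\varepsilon>0$. Also $M(t)$ has all exponential moments, since $X$ has no negative jumps. H\"older's inequality finishes the proof.
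\end{proof}

For the second tool, extend $X$ to negative times with stationary independent increments, and let $Z^{[u]}$ be the network started empty at time $u$. Let $\varepsilon>0$, and let $\theta:[-\varepsilon,1]\to\mathcal D$ be a step function, the \emph{tilt}. Define the tilted law $\widetilde{\PP}_t$ and the \emph{cost} $J$ by
\begin{align*}
\frac{d\widetilde{\PP}_t}{d\PP}&=\exp\Bigl(\int_{-\varepsilon t}^t\ip{\theta(u/t)}{dX(u)}-\int_{-\varepsilon t}^t\kappa(\theta(u/t))\,du\Bigr),\\
J&=\int_{-\varepsilon}^1\bigl[\ip{\theta(u)}{\nabla\kappa(\theta(u))}-\kappa(\theta(u))\bigr]\,du .
\end{align*}

\begin{lemma}\label{lem:tilt}
Under $\widetilde{\PP}_t$, as $t\to\infty$,
\[
\frac{X(tb)-X(ta)}{t}\longrightarrow\int_a^b\nabla\kappa(\theta(u))\,du
\]
in probability, uniformly in $-\varepsilon\le a\le b\le1$. Let $B_t$ be the event that $|Z^{[-\varepsilon t]}(t)|-|Z^{[0]}(t)|\ge1$. If $\widetilde{\PP}_t(B_t)\to1$, then $\liminf_{t\to\infty}t^{-1}\log\Delta(t)\ge-J$.
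\end{lemma}

\begin{proof}
On a time interval where the tilt equals $\theta$, $X$ is under $\widetilde{\PP}_t$ a square-integrable L\'evy process with mean $\nabla\kappa(\theta)$. Doob's inequality gives the first claim. It follows that $t^{-1}\log(d\widetilde{\PP}_t/d\PP)\to J$ in $\widetilde{\PP}_t$-probability. Hence, for each $\eta>0$, $\PP(B_t)\ge\frac12e^{-(J+\eta)t}$ when $t$ is large.

By (F2), $Z^{[-\varepsilon t]}(t)\ge Z^{[0]}(t)$, and $Z^{[-\varepsilon t]}(t)$ is stochastically smaller than $Z(\infty)$. Therefore
\[
\Delta(t)\ge\E\bigl[|Z^{[-\varepsilon t]}(t)|-|Z^{[0]}(t)|\bigr]\ge\PP(B_t). \qedhere
\]
\end{proof}

\end{document}
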